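\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\title{Double Commutants in Deformation Quantization\\ of Poisson Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\K}{\mathbb K}
\newcommand{\LS}[1]{{#1}(\!(\lambda)\!)}
\newcommand{\im}{{\mathrm i}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\id}{{\mathsf{id}}}
\newcommand{\ad}{{\mathrm{ad}}}
\newcommand{\Pf}{{\mathrm{Pf}}}
\newcommand{\SP}[1]{\langle{#1}\rangle}
\newcommand{\Loc}{{\mathfrak L}}
\newcommand{\Hil}{{\mathfrak H}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\sL}{{\mathsf L}}
\newcommand{\sR}{{\mathsf R}}
\newcommand{\ALR}{{\mathcal A_{\mathsf{LR}}}}
\newcommand{\Ahat}{\widehat{\mathcal A}}
\newcommand{\bic}[1]{{#1}^{\mathrm{cc}}}
\newcommand{\reg}{M_{\mathrm{reg}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
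\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Waldmann proved a formal double commutant theorem for the left and right
multiplications of a symplectic star product and asked for its extension
to Poisson manifolds. We obtain the extension for every Poisson manifold,
every local Hermitian star product and every faithful positive functional:
the closure in the weak operator topology over $\LS{\mathbb C}$ consists of
the local operators which commute with all locally defined central elements.
This follows from a double commutant theorem for a general class of
$^*$-algebras of local operators. We also determine the strong closure and
give a necessary and sufficient condition for the original, strong form of
the theorem. In terms of the Kontsevich class, weak density in all local
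operators is equivalent to generic non-degeneracy, whereas for strong
density invertibility is necessary but not sufficient.
\end{abstract}

\tableofcontents

\section{Introduction}

Deformation quantization \cite{BFFLS78} describes the observables of a
quantum system by a star product on the formal series of functions on a
Poisson manifold $M$. Star products exist on every such manifold, and they
are classified by formal Poisson structures \cite{Kon03}. Their
representations on pre-Hilbert spaces arise from the formal GNS construction
of Bordemann and Waldmann \cite{BW98}. It is natural to ask which parts of
the theory of von Neumann algebras survive for these representations.

Waldmann \cite{Wal00} introduced local operators and a strong operator
topology for this purpose. He proved that on a connected symplectic manifold
the algebra $\ALR$ generated by left and right multiplications is strongly
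dense in its double commutant, which is the algebra of all local operators
\cite[Thm.~6.6]{Wal00}. He obtained the same conclusion for Schr\"odinger
representations \cite[Thm.~6.9]{Wal00}. The Poisson case was left as an open
problem, with two suggestions: higher orders of the star product might make
up for a degenerate bracket, and a coarser topology might be needed.
Commutants of deformed modules have since been studied for coisotropic
submanifolds \cite{Bor04} and computed for surjective submersions
\cite{BNWW10}, and localizations of star products are treated in
\cite{ABH20}. We know of no earlier solution of Waldmann's problem.

We solve it here with no regularity assumption on the Poisson structure.
After the definitions in Section~\ref{BasSec}, we prove in
Section~\ref{WeakSec} that a $^*$-algebra of local operators containing a
deformation of the multiplication operators is weakly dense in its
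\emph{sheaf bicommutant}. This is the double commutant formed with respect
to the commutants on all open subsets. The Hermitian product is assumed
smooth, as it is for KMS functionals and Schr\"odinger representations. For
$\ALR$ even this assumption can be removed (Theorem~\ref{ALRTheo}). The proof
adapts von Neumann's projection argument \cite{vN30} to projections which
exist only locally, near generic points. The appearance of partially defined
central elements is reminiscent of Martindale's extended centroid
\cite{Mar69}.

In Section~\ref{StrongSec} we show that the strong closure of $\ALR$ always
consists of the operators which are locally $\lambda$-adic limits of elements
of $\ALR$. In Section~\ref{FolSec} we attach to the star product a singular
distribution $\F\subseteq TM$. The conclusion of Waldmann's theorem holds if
and only if $\F=TM$, and its weak version holds if and only if $\F=TM$ on a
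dense set. If $\F$ has constant rank, the double commutant theorem is valid
in the strong topology as well.

Section~\ref{KonSec} relates these conditions to the Kontsevich class. In
particular, if the bracket is non-degenerate somewhere, then higher orders
can never compensate for a degeneracy elsewhere.

The examples of Section~\ref{ExSec} show three things. The sheaf bicommutant
cannot be replaced by the global one. Strong density can hold for a bracket
of non-constant rank. Finally, the natural guess that strong density is
equivalent to invertibility of the formal Poisson structure is false.
Appendix~\ref{LinApp} contains a lemma on linear systems. Representations
which do not act on sections of a vector bundle, such as the formal
Bargmann-Fock representation, are not treated.

\section{Basic definitions}
\label{BasSec}

Manifolds are second countable and of positive dimension. We work over
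$\K=\LS{\mathbb C}$ with its $\lambda$-adic topology. The order of a Laurent
series is denoted by $o(\cdot)$, and $O(\lambda^n)$ stands for a series of
order at least $n$.

Let $*$ be a local star product on a Poisson manifold $(M,\pi_1)$ with
$1*f=f=f*1$ and $\cc{f*g}=\cc g*\cc f$. By the multilinear Peetre theorem
\cite{CGD80} its cochains are bidifferential on relatively compact open sets.
It restricts to every open $U\subseteq M$, and we write $\Z(U)$ for the
center of $(\LS{C^\infty(U)},*)$. Put $\sL_fg=f*g$, $\sR_fg=g*f$ and
$\ad(f)=\sL_f-\sR_f$. The algebra $\ALR$ consists of the finite sums
$\sum\sL_a\sR_b$ with $a,b\in\LS{C^\infty(M)}$.

Let $E\to N$ be a Hermitian vector bundle over a manifold $N$. Set
\[
 \Gamma(U)=\LS{\Gamma^\infty(E|_U)},\qquad \Hil=\LS{\Gamma^\infty_0(E)} .
\]
Let $\Loc(U)$ be the algebra of Laurent series of local operators on $E|_U$.
Their coefficients are differential operators on relatively compact open
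sets. When discussing $\ALR$ we take $N=M$ and $E$ the trivial line bundle.
Then $\Hil$ is the GNS space of any faithful positive functional
$\omega\colon\Hil\to\K$, with $\SP{\phi,\psi}=\omega(\cc\phi*\psi)$, and
$\Loc(M)$ is the algebra of local operators of \cite[Sect.~6]{Wal00}.

\begin{definition}
A Hermitian product on $\Hil$ is called smooth if
$\SP{\phi,\psi}=\int_N(\phi,G\psi)\,\mu$ for a positive density $\mu$ and a
formally self-adjoint $G=\id+O(\lambda)\in\Loc(N)$.
\end{definition}

For a smooth product each $T\in\Loc(U)$ has the adjoint
$T^*=G^{-1}T^\dagger G\in\Loc(U)$, where $\dagger$ denotes the formal adjoint.
Taking adjoints commutes with restriction.

If $\mu$ is a positive density on $M$, then $\omega_\mu(f)=\int_Mf\mu$ is a
faithful positive functional. Integration by parts shows that its Hermitian
product is smooth. The same holds, up to normalization, for positive traces
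and KMS functionals.

\begin{definition}
For a subalgebra $\B\subseteq\Loc(N)$ let $\B'(U)$ be the set of
$C\in\Loc(U)$ commuting with $B|_U$ for all $B\in\B$. The sheaf bicommutant
of $\B$ is
\[
 \bic\B=\{T\in\Loc(N)\mid T|_U\text{ commutes with }\B'(U)
 \text{ for every open }U\}.
\]
\end{definition}

Thus $\B\subseteq\bic\B\subseteq\B''$, where $\B''$ is the double commutant
in $\Loc(N)$.

The \emph{strong} topology on $\Loc(N)$ is that of pointwise $\lambda$-adic
convergence on $\Hil$. The \emph{weak} topology is the coarsest one for which
all matrix elements $T\mapsto\SP{\phi,T\psi}\in\K$ are continuous. We let
operators act diagonally on $\Hil^k$, which carries the sum of the Hermitian
products.

\begin{lemma}
\label{WeakLem}
An operator $T$ lies in the weak closure of a $\K$-subspace $\B$ if and only
if, for all $k$ and all $\phi,\psi\in\Hil^k$, the relation
$\SP{\phi,\B\psi}=0$ implies $\SP{\phi,T\psi}=0$.
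\end{lemma}
\begin{proof}
Necessity follows from continuity. Conversely, finitely many matrix elements
map $\B$ onto a subspace of some $\K^k$. The condition says that every linear
form vanishing on this subspace vanishes on the image of $T$. Hence some
$B\in\B$ has the same matrix elements as $T$.
\end{proof}

\section{The weak topology and the double commutant theorem}
\label{WeakSec}

\begin{definition}
A multiplier map for a subalgebra $\B\subseteq\Loc(N)$ is a $\K$-linear map
$q\colon\LS{C^\infty(N)}\to\B$ with $q(1)=\id$ and
\[
 q(u)\psi=u\psi+\sum_{r\ge1}\lambda^rq_r(u,\psi),
\]
where the $q_r$ are locally bidifferential operators.
\end{definition}

We do not require the image of $q$ to be a subalgebra. The next lemma is a
substitute for the orthogonal projection onto a cyclic subspace.

\begin{lemma}
\label{ProjLem}
Suppose the Hermitian product is smooth and $\B=\B^*$ has a multiplier map.
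Let $T\in\bic\B$ and $\psi\in\Hil^k$. Then the points near which $T\psi$
agrees with an element of $\B\psi$ form a dense open subset of $N$.
\end{lemma}
\begin{proof}
For $x\in N$ let $F_x\subseteq E_x^k$ be the space of values $v_0(x)$, where
$v=v_0+O(\lambda)$ runs through the elements of $\B\psi$ of order at least
$0$. In a given non-empty open set choose a point where $\dim F_x$ is maximal,
say equal to $r$. There are $v^1,\dots,v^r\in\B\psi$ of order $0$ whose leading
terms form a basis of $F_x$ for all $x$ in a smaller non-empty open set $U$.

Let $\mathcal M\subseteq\Gamma(U)^k$ consist of the sections which locally
agree with elements of $\B\psi$. This space is stable under $\B$. The leading
coefficient of any $v\in\mathcal M$ takes values in $F$. Indeed, if $\chi$ is
a cut-off function with small support around $x\in U$, then $q(\chi)v$,
extended by zero, lies in $\B\psi$ and agrees with $v$ near $x$.

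Define
\[
 W\colon\LS{C^\infty(U)}^r\to\Gamma(U)^k,\qquad Wu=\sum_iq(u_i)v^i .
\]
Its image lies in $\mathcal M$. Its leading term $W_0$ is an injective bundle
map with image $F$. Removing leading coefficients successively shows that the
image of $W$ is all of $\mathcal M$.

Put $W^*=W^\dagger G$. The leading term $W_0^\dagger W_0$ of $W^*W$ is an
invertible matrix-valued function, so $W^*W$ is invertible as a series of
local operators. Therefore
\[
 P=W(W^*W)^{-1}W^*
\]
is a self-adjoint projection with image $\mathcal M$ and with entries in
$\Loc(U)$. (If $r=0$, take $P=0$.) For $B\in\B$ we have $BP=PBP$. Applying
this to $B^*$ and taking adjoints gives $PB=PBP$. So the entries of $P$ lie in
$\B'(U)$ and commute with $T$. Since $\psi|_U\in\mathcal M$, we get
$T\psi=TP\psi=PT\psi\in\mathcal M$ on $U$.
\end{proof}

\begin{theorem}
\label{vNTheo}
Let $\Hil$ carry a smooth Hermitian product and let $\B\subseteq\Loc(N)$ be a
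$^*$-subalgebra with a multiplier map. Then the weak closure of $\B$ is
$\bic\B$.
\end{theorem}
\begin{proof}
Let $C\in\B'(U)$, and let $\phi,\psi$ have compact support in $U$. Then
\[
 \SP{\phi,[C,T]\psi}=\SP{C^*\phi,T\psi}-\SP{\phi,TC\psi}
\]
is weakly continuous in $T$ and vanishes on $\B$. Hence the weak closure lies
in $\bic\B$.

Conversely, let $T\in\bic\B$ and suppose that $\SP{\phi,\B\psi}=0$ for some
$\phi,\psi\in\Hil^k$. Integration by parts gives a series $\Theta$ of locally
bidifferential operators with
\[
 \SP{\phi,q(u)v}=\int_Nu\,\Theta(\phi,v)\,\mu
 \qquad(u\in C^\infty(N),\ v\in\Hil^k).
\]
Since $q(u)B\in\B$, we have $\Theta(\phi,B\psi)=0$ for every $B\in\B$. By
Lemma~\ref{ProjLem} and locality, $\Theta(\phi,T\psi)$ vanishes on a dense
set. Its coefficients are smooth, so it vanishes everywhere. Taking $u=1$
gives $\SP{\phi,T\psi}=0$, and Lemma~\ref{WeakLem} applies.
\end{proof}

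\begin{corollary}
Let $N\subseteq M$ be a closed submanifold. Let $\varrho$ be a unital
$^*$-representation of $(\LS{C^\infty(M)},*)$ on $\Hil$, for a smooth Hermitian
product, of the form
$\varrho(f)\psi=f|_N\,\psi+\sum_{r\ge1}\lambda^r\varrho_r(f,\psi)$ with
$\varrho_r$ locally bidifferential along $N$. Then the image of $\varrho$ is
weakly dense in its sheaf bicommutant.
\end{corollary}
\begin{proof}
Let $\mathrm{pr}$ be the projection of a tubular neighborhood of $N$. Let
$\chi$ be supported in this neighborhood and equal to $1$ near $N$. Then
$q(u)=\varrho(\chi\,\mathrm{pr}^*u)$ is a multiplier map.
\end{proof}

This covers Schr\"odinger representations, and more generally differential
$^*$-representations on coisotropic submanifolds whenever they exist. For
$\ALR$ the functional may be arbitrary, and need not even be continuous.

\begin{theorem}
\label{ALRTheo}
Let $(M,*)$ be any Poisson manifold with a local Hermitian star product, and
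let $\omega$ be any faithful positive $\K$-linear functional. Then the weak
closure of $\ALR$ is
\[
 \bic{(\ALR)}=\{T\in\Loc(M)\mid [T|_U,\sL_c]=0
 \text{ for all open $U$ and all }c\in\Z(U)\}.
\]
\end{theorem}
\begin{proof}
An operator $C\in\Loc(U)$ commuting with all left multiplications satisfies
$Cf=f*C1$, so it is a right multiplication. Likewise with left and right
exchanged. Hence $(\ALR)'(U)=\{\sL_c\mid c\in\Z(U)\}$.

Consider first $\omega=\omega_\mu$. Then $\sL_f^*=\sL_{\cc f}$. The adjoint
$\sR_f^*$ commutes with all left multiplications and is therefore a right
multiplication. So $\ALR$ is a $^*$-algebra with the multiplier map
$u\mapsto\sL_u$, and Theorem~\ref{vNTheo} applies.

It remains to show that the weak closure does not depend on $\omega$. For
$\phi,\psi\in\Hil^k$ and $S\in\Loc(M)$ write
$h_S=\sum_i\cc{\phi_i}*S\psi_i$. We claim that $T$ is in the weak closure if
and only if
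\begin{equation}
\label{RelEq}
 h_B=0\text{ for all }B\in\ALR\quad\Longrightarrow\quad h_T=0
\end{equation}
for all $k,\phi,\psi$.

Assume \eqref{RelEq}, and let $\omega(h_B)=0$ for all $B\in\ALR$. Replacing $B$
by $\sR_gB$ gives $\omega(h_B*g)=0$. The choice $g=\cc{h_B}$ and faithfulness
yield $h_B=0$. Thus $h_T=0$, and Lemma~\ref{WeakLem} applies.

Conversely, let $T$ be in the weak closure and let all $h_B$ vanish. The
functional $S\mapsto\omega(g*h_S)=\sum_i\SP{\phi_i*\cc g,S\psi_i}$ is weakly
continuous, so it vanishes at $T$. Taking $g=\cc{h_T}$ gives $h_T=0$.
\end{proof}

\section{The strong closure}
\label{StrongSec}

\begin{definition}
Let $\Ahat(U)$ be the set of $T\in\Loc(U)$ such that for each $x\in U$ and
each $n$ there is $B\in\ALR$ with $T-B=O(\lambda^n)$ near $x$.
\end{definition}

This is a $\lambda$-adically closed algebra. It contains $\sL_f$ and $\sR_f$
for $f\in\LS{C^\infty(U)}$, and it commutes with $\sL_c$ for $c\in\Z(U)$.

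Strong approximation controls only finitely many vectors, and these can be
matched by operators of high order. To pass from vectors to operators we use
one function which encodes infinitely many conditions. A function or series
is \emph{flat} on a set if all its derivatives vanish there.

\begin{lemma}
\label{TestLem}
Let $S$ be a compact nowhere dense subset of an open set
$U\subseteq\mathbb R^d$. There is $\psi\in C_0^\infty(U)$ such that, for every
differential operator $D$ with $D\psi=0$, all functions $Dx^\gamma$ are flat
on $S$.
\end{lemma}
\begin{proof}
Choose pairwise disjoint closed balls $Q_i\subset U\setminus S$, contained in
a fixed compact subset of $U$, and multi-indices $\gamma_i$, with the
following property: for each $\gamma$, every point of $S$ is a limit of
centers of balls with $\gamma_i=\gamma$. This can be done recursively, since
finitely many of the balls miss a neighborhood of $S$ and $S$ is nowhere
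dense.

Let $\chi_i$ be supported in $Q_i$ and equal to $1$ near its center. Put
$\psi=\sum_i\epsilon_i\chi_ix^{\gamma_i}$, with $\epsilon_i>0$ so small that
the sum converges with all derivatives. If $D\psi=0$, then $Dx^{\gamma_i}$
vanishes near the center of $Q_i$. The claim follows by continuity.
\end{proof}

\begin{theorem}
\label{StrongTheo}
For every local star product the strong closure of $\ALR$ is $\Ahat(M)$. Each
of its elements is the strong limit of a sequence in $\ALR$.
\end{theorem}
\begin{proof}
Let $T\in\Ahat(M)$ and let $(K_n)$ be a compact exhaustion of $M$. Choose
finitely many test functions $\chi_j$ whose sum $\chi^{(n)}$ equals $1$ near
$K_n$, and $B_j\in\ALR$ with $T-B_j=O(\lambda^n)$ near the support of
$\chi_j$. Then
\[
 B^{(n)}=\sum_j\sL_{\chi_j}B_j=\sL_{\chi^{(n)}}T+O(\lambda^n).
\]
For $\psi\in\Hil$ each coefficient of $T\psi$ has compact support, so
$B^{(n)}\psi\to T\psi$.

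Now suppose $T\notin\Ahat(M)$, the definition failing for $x_0$ and $n$. Take
a relatively compact coordinate ball $U$ around $x_0$, and let $U_c$ be the
ball of radius $1/c$ around $x_0$. We consider integers $c\ge c_0$, where
$\cc{U_{c_0}}\subset U$, $o(T)\ge-c_0$ and $n+c_0\ge1$. Let $\mathcal A_c$ be
the set of finite sums $\lambda^{-c}\sum\sL_a\sR_b$ with $o(a),o(b)\ge0$.
These sets increase with $c$ and exhaust $\ALR$.

Modulo $\lambda^{n+c}$, an operator $\sum\sL_a\sR_b$ on $U$ depends only on
the derivatives of $\sum a(x)b(x')$ along the diagonal up to some order
$m=m(c)$. Expand this function in $x'$ at $x$ to order $m$. It follows that
every $B\in\mathcal A_c$ has the form
\begin{equation}
\label{FinEq}
 B=\lambda^{-c}\sum_{|\beta|\le m}\sL_{a_\beta}\sR_{x^\beta}+O(\lambda^n),
 \qquad a_\beta\in C^\infty(U)[[\lambda]].
\end{equation}
Let $l=l(c)$ bound the differential orders on $U$, below $\lambda^n$, of $T$
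and of all operators \eqref{FinEq}. Consider the linear system
\begin{equation}
\label{SysEq}
 \sum_{|\beta|\le m}a_\beta*(x^\gamma*x^\beta)\equiv\lambda^cTx^\gamma
 \pmod{\lambda^{n+c}},\qquad|\gamma|\le l .
\end{equation}
It has no solution on $U_c$, since a solution would give, after cutting off,
an element of $\ALR$ equal to $T+O(\lambda^n)$ near $x_0$. By
Lemma~\ref{LinLem} there is a relatively closed nowhere dense set
$S_c\subset U_c$ such that \eqref{SysEq} cannot be solved even up to an error
which is flat on $S_c$.

The set $S=\{x_0\}\cup\bigcup_c\cc{S_c}$ is compact and nowhere dense, because
the union is locally finite away from $x_0$. Choose $\psi$ for $S$ as in
Lemma~\ref{TestLem}. Suppose that $(T-B)\psi=O(\lambda^n)$ for some
$B\in\ALR$, say $B\in\mathcal A_c$. Since $\psi$ does not depend on $\lambda$,
each coefficient of $T-B$ below $\lambda^n$ annihilates $\psi$. Hence all
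$(T-B)x^\gamma$ are flat on $S$ modulo $\lambda^n$. By \eqref{FinEq} this
solves \eqref{SysEq} up to an error flat on $S_c$, a contradiction. So $T$ is
not in the strong closure.
\end{proof}

\section{The foliation of a star product}
\label{FolSec}

Let $\mathcal C$ be the sheaf of local operators $D$ such that locally
$B=D+O(\lambda)$ for some $B\in\ALR$. It is a sheaf of algebras containing the
multiplication operators. It is stable under complex conjugation, since
conjugation takes $\sL_a\sR_b$ to $\sL_{\cc b}\sR_{\cc a}$.

\begin{definition}
Let $\F_x\subseteq T_xM$ be the space of values at $x$ of the real vector
fields in $\mathcal C$. Let $\reg$ be the set of points near which $\F$ has
constant rank.
\end{definition}

The rank of $\F$ is lower semicontinuous, so $\reg$ is open and dense. The
operators $(\im\lambda)^{-1}\ad(f)$ show that $\F$ contains the image of
$\pi_1$. The inclusion can be strict, and this is how higher orders of $*$
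enter.

\begin{lemma}
\label{FolLem}
On $\reg$ the distribution $\F$ is involutive. Each point of $\reg$ has a
foliation box $U$, with leafwise coordinates $x^1,\dots,x^r$ and transverse
coordinates $y$, on which the following hold.
\begin{enumerate}
\item The leading coefficients of elements of $\Ahat(U)$ are exactly the
leafwise local operators.
\item Every smooth function $c_0(y)$ extends to an element
$c=c_0+O(\lambda)$ of $\Z(U)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Near a regular point $\mathcal C$ contains a frame of $\F$. Hence it contains
all sections of $\F$ and their brackets, which proves involutivity. On a small
box choose $X_a\in\ALR$ with $X_a=\partial/\partial x^a+O(\lambda)$.
Subtracting $\sL_{X_a1}$, we may assume $X_a1=0$. A leafwise operator
$D=\sum u_\alpha\partial_x^\alpha$ is then the leading coefficient of
\[
 \widetilde D=\sum\sL_{u_\alpha}X_1^{\alpha_1}\cdots X_r^{\alpha_r}\in\Ahat(U).
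\]

Conversely, let $D$ be a local section of $\mathcal C$ of order $k\ge1$. Its
$(k-1)$-fold commutators with coordinates are first order operators in
$\mathcal C$. The real and imaginary parts of their vector field components
lie in $\F$. So the principal symbol of $D$ involves only leafwise
derivatives. Subtracting a leafwise operator and using induction on $k$ proves
the first part.

Let $B\in\Ahat(U)$ satisfy $o(B)\ge0$ and $B1=0$. Its leading coefficient $D$
has no term of order zero. Subtracting the appropriate multiple of
$\widetilde D$ and iterating, we obtain $B=\sum_aP_aX_a$ with $P_a\in\Loc(U)$
and $o(P_a)\ge0$. This applies to every $\ad(f)$ with $f\in C^\infty(U)$, and
it also gives
\begin{equation}
\label{FrobEq}
 [X_a,X_b]=\lambda\sum_eP_{ab}^eX_e,\qquad o(P_{ab}^e)\ge0 .
\end{equation}
It therefore suffices to solve $X_ac=0$ for all $a$.

Start with $c=c_0$, and suppose that $X_ac=\lambda^kg_a+O(\lambda^{k+1})$ with
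$k\ge1$. Applying \eqref{FrobEq} to $c$ gives $\partial_ag_b=\partial_bg_a$.
By the Poincar\'e lemma with parameters, $g_a=\partial_ah$ for some $h$.
Replacing $c$ by $c-\lambda^kh$ increases $k$, and the process converges.
\end{proof}

\begin{theorem}
\label{FolTheo}
Let $(M,*)$ be a Poisson manifold with a local Hermitian star product.
\begin{enumerate}
\item If $\reg=M$, then the strong closure of $\ALR$ is $\bic{(\ALR)}$.
\item $\ALR$ is strongly dense in $\Loc(M)$ if and only if $\F=TM$.
\item $\ALR$ is weakly dense in $\Loc(M)$ if and only if $\F=TM$ on a dense
set. This holds if and only if $\Z(U)=\K$ for every non-empty connected open
$U$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) We know that $\Ahat(M)\subseteq\bic{(\ALR)}$. Let $T\in\bic{(\ALR)}$ and
let $U$ be a box as in Lemma~\ref{FolLem}. The leading coefficient $T_k$ of
$T|_U$ commutes with all functions $c_0(y)$, so it is leafwise. The operator
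$T|_U-\lambda^k\widetilde{T_k}$ has higher order and still commutes with all
$\sL_c$, $c\in\Z(U)$. Iteration gives $T|_U\in\Ahat(U)$, and
Theorem~\ref{StrongTheo} applies.

(3) Suppose that $\F=TM$ on a dense set, which is automatically open. Let $U$
be connected and $c\in\Z(U)$. Near a point of that set we have
$X_ac=(X_a1)*c=0$ for $a=1,\dots,\dim M$. Hence the leading coefficient of $c$
has vanishing differential on a dense subset of $U$ and is constant. By
iteration $c\in\K$. If all these centers are trivial,
Theorem~\ref{ALRTheo} gives weak density.

If $\F\ne TM$ on a non-empty open set, Lemma~\ref{FolLem} provides a local
central element $c$ with non-constant leading coefficient. Some vector field
on $M$ does not commute with $\sL_c$, so weak density fails.

(2) If $\F=TM$, combine (1) with $\bic{(\ALR)}=\Loc(M)$. Conversely, strong
density and Theorem~\ref{StrongTheo} imply that every vector field lies in
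$\mathcal C$.
\end{proof}

For symplectic $M$ we have $\F=TM$, and we recover \cite[Thm.~6.6]{Wal00}. If
$\pi_1$ is non-degenerate on a dense set, we get weak density for every star
product.

\section{Formal Poisson structures}
\label{KonSec}

In this section $M$ is connected of dimension $d$, and $*$ is differential. We
use the following consequences of the formality theorem \cite{Kon03,Dol05},
for a fixed formality morphism.

The product $*$ is equivalent to the quantization of a formal Poisson
structure $\pi=\im\lambda\pi_1+O(\lambda^2)$, a representative of its
Kontsevich class. Write $H_f=\pi(df,d\,\cdot\,)$. Twisting the formality
morphism by $\pi$ gives a chain map. Its two lowest components, transported by
the equivalence, are a series $\Phi=\id+O(\lambda)$ of differential operators
on functions and a series $(X,g)\mapsto\Psi(X)g=Xg+O(\lambda)$ of
bidifferential operators, where $X$ is a vector field. They satisfy
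\begin{equation}
\label{PhiEq}
 \ad(\Phi f)=\Psi(H_f).
\end{equation}
In particular $\Phi$ maps the Casimir functions of $\pi$ bijectively onto the
center, on every open set; compare \cite{CFT02}. Put
$\Pf(\pi)=\pi^{\wedge d/2}$ for even $d$, and $\Pf(\pi)=0$ for odd $d$.

\begin{lemma}
\label{IdealLem}
If $\F_x=T_xM$, then on a coordinate ball $U$ around $x$ there are
$Q_{kj}\in\Loc(U)$ with
\[
 D_k:=\sum_jQ_{kj}\circ H_{x^j}=\partial_k+O(\lambda),\qquad k=1,\dots,d .
\]
\end{lemma}
\begin{proof}
Choose $B_k=\sum\sL_a\sR_b\in\ALR$ with $B_k=\partial_k+O(\lambda)$ on $U$ and
$B_k1=0$. Then $B_k=-\sum\sL_a\ad(b)$. By \eqref{PhiEq} we have
$\ad(b)\Phi f=-\Psi(H_f)b$. This is a series of differential operators applied
to the components $H_f(x^j)=-H_{x^j}f$ of $H_f$. Hence $D_k=B_k\Phi$ has the
required form.
\end{proof}

\begin{theorem}
\label{KonTheo}
\begin{enumerate}
\item $\ALR$ is weakly dense in $\Loc(M)$ if and only if $\Pf(\pi)$ is
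non-zero on a dense set.
\item If $\ALR$ is strongly dense in $\Loc(M)$, then $\pi$ is invertible over
$\LS{C^\infty(M)}$. That is, $\Pf(\pi)=\lambda^k(\Omega+O(\lambda))$ with
$\Omega$ nowhere vanishing.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) If $\Pf(\pi)\ne0$ on a dense set, every local Casimir function is locally
constant. So $\Z(U)$ is one-dimensional for connected $U$, and
Theorem~\ref{FolTheo} gives weak density.

Conversely, suppose that weak density holds and that $\Pf(\pi)$ vanishes on a
non-empty open set. After shrinking this set, Lemma~\ref{IdealLem} applies to
it. Apply Gaussian elimination to the matrix of $\pi$, as in
Appendix~\ref{LinApp}, and shrink again. The module spanned by the $H_{x^j}$
over the Laurent series then has a basis $Y_1,\dots,Y_r$ of order $0$, with
$r<d$ and with pointwise independent leading terms. This module is closed
under brackets, so the leading terms span an involutive complex distribution.

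Pass to Taylor series at a point. By the formal Frobenius theorem over
$\mathbb C$ we can change the coordinates and the basis so that
$Y_a=\partial_a+O(\lambda)$. Then the $Y_a$ satisfy \eqref{FrobEq}. The
recursion in the proof of Lemma~\ref{FolLem} gives a formal solution
$f=f_0+O(\lambda)$ of $Y_af=0$ with $df_0\neq0$. But then $D_kf=0$ for all
$k$, which forces $df_0=0$, a contradiction.

(2) By Theorem~\ref{FolTheo}, Lemma~\ref{IdealLem} applies at every point. On
such a ball $U$ write
\[
 \Pf(\pi)=\lambda^k\varphi\,\partial_1\wedge\dots\wedge\partial_d,\qquad
 \varphi=\varphi_0+O(\lambda),
\]
where $\varphi_0$ is not identically zero; this is possible by (1).
Hamiltonian vector fields preserve $\Pf(\pi)$, so
$H_{x^j}\varphi=\varphi\operatorname{div}H_{x^j}$. These divergences are the
components of the modular vector field \cite{Wei97}. They are smooth on all of
$U$.

Where $\varphi_0\neq0$, a local logarithm of $\varphi$ exists, and
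\[
 D_i\log\varphi=\sum_jQ_{ij}\operatorname{div}H_{x^j}.
\]
The right-hand side is defined on all of $U$. Comparing coefficients of
$\lambda^0$ gives $d\varphi_0=\varphi_0\,\alpha$ on $\{\varphi_0\ne0\}$, where
$\alpha$ is a smooth one-form on $U$. Along a path starting in this set,
$\varphi_0$ therefore cannot reach zero. So $\varphi_0$ vanishes nowhere on
$U$. Finally, $k$ is locally constant and $M$ is connected.
\end{proof}

\begin{corollary}
Suppose that $\pi_1$ is non-degenerate at some point, or that
$\pi=\im\lambda\pi_1$, as for Kontsevich's quantization of $\pi_1$. Then
$\ALR$ is strongly dense in $\Loc(M)$ if and only if $M$ is symplectic.
\end{corollary}
\begin{proof}
If strong density holds, then in both cases $\Omega$ is a constant multiple of
$\pi_1^{\wedge d/2}$. The converse is Theorem~\ref{FolTheo}~(2).
\end{proof}

For instance, for every star product on $(\mathbb R^2,x\,\partial_x\wedge\partial_y)$
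we have $\bic{(\ALR)}=\Loc(M)$, and $\ALR$ is weakly but not strongly dense.
So the strong topology cannot be used in Theorem~\ref{ALRTheo}.

\section{Examples}
\label{ExSec}

\subsection*{The global double commutant is too large}

Consider the Moyal product of
$\pi_1=\partial_3\wedge(\partial_1+\theta\partial_2)$ on the three-torus, with
$\theta$ irrational. The leaves are dense, so $\Z(M)=\K$ and
$(\ALR)''=\Loc(M)$. On the other hand, the local function $y=x^2-\theta x^1$
is central and $\sL_y$ is multiplication by $y$. For $\phi,\psi$ supported in
its domain, the functional
\[
 T\mapsto\SP{y\phi,T\psi}-\SP{\phi,Ty\psi}
\]
vanishes on $\ALR$, but not in general at $T=\partial_2$. Hence $\ALR$ is not
dense in $(\ALR)''$ for any topology in which the individual
$\lambda$-coefficients of matrix elements are continuous maps to $\mathbb C$.
Passing to the usual topology on the coefficients thus does not remove the
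need for the sheaf bicommutant.

\subsection*{Strong density for a bracket of non-constant rank}

On $\mathbb R^4$ with coordinates $q^1,q^2,p_1,p_2$, let $b=b(q^2)$ be any real
smooth function. Put $D_1=\lambda\partial_{q^1}$ and
$D_2=\lambda\partial_{q^2}+b\,\partial_{p_1}$. The fields
$D_1,D_2,\partial_{p_1},\partial_{p_2}$ commute. Hence the exponential of
\[
 \frac{\im\lambda}{2}\sum_j
 (D_j\otimes\partial_{p_j}-\partial_{p_j}\otimes D_j)
\]
defines a Hermitian star product for
$\pi_1=b\,\partial_{p_1}\wedge\partial_{p_2}$. We have $\sL_b=b+O(\lambda^2)$
and
\[
 \ad(q^j)=\im\lambda^2\partial_{p_j},\qquad
 \ad(p_2)=-\im\lambda D_2,\qquad
 \ad(p_1)=\im\lambda(b\,\partial_{p_2}-D_1)+O(\lambda^5).
\]
So $\ALR$ contains $\partial_{p_j}$. After cancelling the terms involving $b$
and dividing by $\lambda^2$, it also contains $\partial_{q^j}+O(\lambda)$.
Thus $\F=TM$ and $\ALR$ is strongly dense, whatever the zero set of $b$.

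\subsection*{Invertibility does not imply strong density}

Our last example uses a rescaling of Broughton's polynomial \cite{Bro88}, which
has no critical points and has non-separated level curves. It was suggested by
Winkelmann's non-proper free actions \cite{Win90}. On $\mathbb R^2$ with
coordinates $y,z$ put
\[
 h=\lambda^2y+y^2z,\qquad
 V=-y^2\partial_y+(\lambda^2+2yz)\partial_z,\qquad
 W=(\lambda^2-2yz)\partial_y+4z^2\partial_z .
\]
Direct computation gives
\[
 Vh=0,\qquad V(1/y)=1,\qquad [V,W]=6zV,\qquad
 V\wedge W=-\lambda^4\,\partial_y\wedge\partial_z .
\]
For functions $u,v$ of $(y,z)$ the rules
\[
 \{u,v\}=0,\qquad\{p_1,u\}=Vu,\qquad\{p_2,u\}=Wu,\qquad\{p_1,p_2\}=6zp_1
\]
therefore define a formal Poisson structure $\Pi$ on $\mathbb R^4$. Put
$\nu=\im\lambda$. Let $f*g=\sum_k\nu^kK_k(f,g)$ be Kontsevich's explicit star
product \cite{Kon03} for $\pi=\nu\Pi$. The $K_k$ are real, satisfy
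$K_k(f,g)=(-1)^kK_k(g,f)$, and are obtained by contracting derivatives of $f$,
$g$ and $k$ copies of $\Pi$. In particular $*$ is Hermitian.

\begin{proposition}
For this star product $\Pf(\pi)$ is a non-zero constant multiple of
$\lambda^6\,\partial_y\wedge\partial_z\wedge\partial_{p_1}\wedge\partial_{p_2}$,
but $\ALR$ is not strongly dense in $\Loc(\mathbb R^4)$.
\end{proposition}
\begin{proof}
The Pfaffian is read off from $V\wedge W$.

We first construct a representation. Since $K_k$ lowers the degree in $p$ by
$k$, the polynomials in $p$ over $C^\infty(\mathbb R^2)[[\lambda]]$ form a
subalgebra, in which
\[
 u*v=uv,\qquad[p_j,u]_*=\nu\{p_j,u\},\qquad[p_1,p_2]_*=3\nu(z*p_1+p_1*z).
\]
The ordered star monomials in $p_1,p_2$ form a basis, so these are defining
relations. They are satisfied by the operators
\[
 \rho(u)=u,\qquad\rho(p_1)=\nu V,\qquad\rho(p_2)=\nu(W+3z)
\]
on $C^\infty(\mathbb R^2)[[\lambda]]$. Homogeneous polynomials of degree $j$
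in $p$ are mapped to $O(\lambda^j)$. Taylor expansion along $p=0$ therefore
extends $\rho$ to a representation of the whole star product algebra, with
$\rho(f)=f|_{p=0}+O(\lambda)$ whenever $o(f)\ge0$.

Suppose strong density holds. By Theorem~\ref{StrongTheo} some
$B=\sum_k\sL_{a_k}\sR_{b_k}$ equals $\partial_{p_1}+O(\lambda)$ on a
neighborhood $U\times U'$ of the origin. For $u\in C_0^\infty(U)$ and $j\ge0$
put $f_j=u*p_1^{*j}$. Then $\rho(Bf_j)1=\delta_{j1}u+O(\lambda)$.

On the other hand, set $\alpha_k=\rho(a_k)^{\mathrm t}1$ and
$\beta_k=\rho(b_k)1$, where $\mathrm t$ denotes the formal transpose for
Lebesgue measure. Then
\[
 \int_{\mathbb R^2}\rho(Bf_j)1=\int_{\mathbb R^2}u\sum_k\alpha_k\,(\nu V)^j\beta_k .
\]
As $u$ is arbitrary, we conclude that
\begin{equation}
\label{FlowEq}
 \sum_k\alpha_k\,(\nu V)^j\beta_k=\delta_{j1}+O(\lambda)
 \quad\text{on $U$, for all }j\ge0 .
\end{equation}

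For small real $\tau$ consider the formal points
\[
 m=(\tau,\,2\tau-3\lambda),\qquad m'=(\tau-\lambda,\,2\tau+\lambda).
\]
Functions are evaluated at them by Taylor expansion at $(\tau,2\tau)$. We have
\[
 h(m)=h(m')=2\tau^3-3\lambda\tau^2+\lambda^2\tau .
\]
For $\tau\neq0$ the functions $1/y$ and $h$ are coordinates near
$(\tau,2\tau)$. So the formal flow of $V$ takes $m$ to $m'$ in time
\[
 \frac1{\tau-\lambda}-\frac1\tau=\xi\nu,\qquad\text{where}\quad
 \xi=\frac1{\im\tau(\tau-\lambda)}\in\mathbb C[[\lambda]].
\]
Evaluate \eqref{FlowEq} at $m$, multiply by $\xi^j/j!$ and sum over $j$. The
sum converges $\lambda$-adically because of the factors $\nu^j$, and it gives
\[
 \sum_k\alpha_k(m)\,\beta_k(m')=\frac1{\im\tau^2}+O(\lambda).
\]
The coefficient of $\lambda^0$ on the left is a smooth function of $\tau$,
also at $\tau=0$. This is a contradiction.
\end{proof}

Thus the converse of Theorem~\ref{KonTheo}~(2) is false, and the condition
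$\F=TM$ of Theorem~\ref{FolTheo} cannot be replaced by invertibility of $\pi$.

\appendix

\section{Linear systems and flat remainders}
\label{LinApp}

Let $U\subset\mathbb R^d$ be an open ball with a star product whose cochains
are bidifferential. Fix $s\ge1$ and put
$A_s=C^\infty(U)[[\lambda]]/\lambda^s$.

\begin{lemma}
\label{LinLem}
Let $G$ be a matrix and $t$ a row vector over $A_s$, and suppose that $a*G=t$
has no solution over $A_s$. Then there is a relatively closed nowhere dense
set $S\subset U$ such that $t-a*G$ is not flat on $S$ for any row vector $a$.
\end{lemma}
\begin{proof}
\emph{Gaussian elimination.} On a given non-empty open set choose an entry of
$G$ of minimal order $k$, and shrink the set so that the $k$-th coefficient of
this entry has no zeros. The entry is then $\lambda^k$ times a unit, and its
row and column can be cleared. Repeating this, we find an open set, called a
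patch, on which
\[
 G=G_1*\Lambda*G_2 ,
\]
where $G_1,G_2$ are invertible and $\Lambda$ is a rectangular diagonal matrix
whose diagonal entries are powers of $\lambda$ or zero. The union $V$ of all
patches is dense in $U$. Put $Z=U\setminus V$.

On a patch, a row $u$ is of the form $a*G$ if and only if certain
$\lambda$-coefficients of the components of $u*G_2^{-1}$ vanish. If this fails
for $t$ at a point $x$ of some patch, take $S=\{x\}$. So assume that it holds
for $t$ on every patch.

\emph{A solution operator on $V$.} On a patch, multiply $u$ by $G_2^{-1}$,
divide the components by the powers in $\Lambda$ (shifting coefficients and
discarding the lower ones), and multiply by $G_1^{-1}$. This defines a linear
differential operator $\sigma$ with $\sigma(u)*G=u$ for all $u$ satisfying the
vanishing conditions.

Take a locally finite partition of unity $(\chi_i)$ on $V$ subordinate to
patches, and put $\Sigma u=\sum_i\chi_i*\sigma_i(u)$. Then
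$(\Sigma u)*G=u$ on $V$ for every $u$ of the form $t-a*G$. Each term involves
three star multiplications, so the differential order of $\Sigma$ is bounded
on $V$ by a constant $m$.

\emph{Choice of $S$.} Let $K_1,K_2,\dots$ be the closed Whitney cubes of $V$.
They form a locally finite cover of $V$, and the diameter of each is at most
its distance to $\mathbb R^d\setminus V$. Choose $C_j\ge1$ with
\[
 \|\Sigma u\|_{C^k(K_j)}\le C_j\|u\|_{C^{k+m}(K_j)}\qquad\text{for }k\le j .
\]
Let $D_j\subset K_j$ be a finite set which is $1/(jC_j)$-dense in $K_j$. The
set $S=Z\cup\bigcup_jD_j$ is closed in $U$ and nowhere dense.

Suppose that $u=t-a*G$ is flat on $S$. By the mean value theorem,
\[
 \|\Sigma u\|_{C^k(K_j)}\le\frac{C}{j}\,\|u\|_{C^{k+m+1}(K_j)}
 \qquad\text{for }k\le j ,
\]
with $C$ independent of $j$. As a point of $V$ approaches $z\in Z$, the cubes
containing it have $j\to\infty$ and shrink to $z$. Hence all derivatives of
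$\Sigma u$ tend to zero at $Z$, and $\Sigma u$ extends by zero to a smooth row
$b$ on $U$. The identity $b*G=u$ holds on $V$, and by continuity on $U$. Thus
$(a+b)*G=t$, contrary to the assumption.
\end{proof}

\end{document}
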